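\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Pf}{\operatorname{Pf}}

\title{\bf Rational Inscriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study $3$-polytopes whose vertices are rational points on the unit sphere.
We prove that every inscribable polytope with at most two odd faces has such a
realization, and that these realizations are dense. This includes all
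inscribable polytopes with a bipartite graph. The proof parametrizes inscribed
polytopes by skew-symmetric matrices of corank two, three or four.
\end{abstract}

\section{Introduction}

A convex polytope $P \subset \R^3$ is {\em inscribed} if its vertices lie on the unit sphere
$$ \Sph \,\,=\,\, \{\, x \in \R^3 \,:\, x_1^2+x_2^2+x_3^2 = 1 \,\}. $$
All polytopes in this article have dimension three, and ``face'' means two-dimensional face.
We write $G = (V,E)$ for the graph of $P$, and $F$ for the set of faces.
The {\em inscribed realization space} $\mathcal{I}(P) \subset (\Sph)^V$ consists of the
labeled vertex sets of all inscribed polytopes with the combinatorial type of $P$.
This is a semialgebraic set defined over $\QQ$. We call $P$ {\em inscribable} if
$\mathcal{I}(P)$ is non-empty. Steiner asked in 1832 which polytopes are inscribable,
and Rivin \cite{Rivin} gave the answer. We refer to \cite{PZ} for a survey.

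By Steinitz's Theorem, every $3$-polytope has a realization with rational vertices
\cite[Lecture 4]{Ziegler}. We are interested in the analogous problem on the sphere:
\begin{equation} \label{eq:question}
\hbox{If $\,\mathcal{I}(P)\,$ is non-empty, must it contain a rational point?}
\end{equation}
For simplicial polytopes the answer is yes, because $\mathcal{I}(P)$ is then open in
$(\Sph)^V$. A face with $k$ vertices imposes $k-3$ equations, and one can no longer
round the vertices independently. The problem is non-trivial even for a single small
polytope, as seen in Firsching's question about the dodecahedron \cite{Firsching}.
In unrestricted dimension the answer is no, by the universality theorem of
Adiprasito, Padrol and Theran \cite{APT}.

A face is {\em odd} if it has an odd number of vertices. The number of odd faces is even,
and it is zero if and only if $G$ is bipartite. We settle \eqref{eq:question} for all
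polytopes with at most two odd faces. To the best of our knowledge, this is new
already for simple polytopes with a bipartite graph.
We do not settle \eqref{eq:question} for arbitrary $3$-polytopes.

Our work builds on the correspondence between bipartite circle patterns and dimer models,
due to Kenyon, Lam, Ramassamy and Russkikh \cite{KLRR} and to Affolter \cite{Affolter}.
We extend this to graphs with two odd faces, where determinants are replaced by Pfaffians,
and we show that the resulting equations can be solved without extracting roots.

\smallskip

The article is organized as follows. In Section \ref{sec2} we project $P$ to the plane
from a suitable rational point on the sphere. We also record the consequences of Rivin's
inequalities that will be needed.

In Section \ref{sec3} we encode an inscribed polytope by a real skew-symmetric matrix $K$,
supported on the edges of $G$, together with a complex vector in its kernel.
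Propositions \ref{prop:forward} and \ref{prop:backward} give the two directions
of this encoding.

Section \ref{sec4} concerns the signs of the entries of $K$. These signs prevent
cancellation in a large subpfaffian. Theorem \ref{thm:rank} states that the corank of $K$
is two, three or four, and that it depends only on the graph $G$.

Our main result is Theorem \ref{thm:main} in Section \ref{sec5}. It says that rational
points are dense in $\mathcal{I}(P)$ whenever $P$ has at most two odd faces.
The polar statement is Corollary \ref{cor:polar}. In Section \ref{sec6} we derive rational
inscriptions for some polytopes with many odd faces, and we describe what remains open.

\section{From the Sphere to the Plane}
\label{sec2}

Throughout Sections \ref{sec2} to \ref{sec5}, unless stated otherwise, $P$ is an inscribed
polytope with at most two odd faces, and $n = |V|$. For $X \subset V$, let $\partial X$ be the
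set of edges with exactly one endpoint in $X$. We use the following result.

\begin{theorem}[Rivin \cite{Rivin}] \label{thm:rivin}
A $3$-polytope is inscribable if and only if there exist weights $\theta_e \in (0,\pi)$ on its
edges such that the weights at each vertex sum to $2\pi$, and the weights along every other
simple cycle of the dual graph sum to more than $2\pi$.
\end{theorem}

The link between these inequalities and toughness of graphs is due to
Dillencourt and Smith \cite{DS}. We need the following version.

\begin{lemma} \label{lem:tough}
\begin{enumerate}
\item If $G$ is not bipartite, and $S \subset V$ has at least two elements, then $G - S$ has at
most $|S|-1$ connected components.
\item If $G$ is bipartite then its two color classes have the same size. Deleting any two white
and any two black vertices leaves a graph with a perfect matching.
\end{enumerate}
\end{lemma}

\begin{proof}
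Let $\emptyset \neq X \subsetneq V$. The cut $\partial X$ is a disjoint union of simple cycles
of the dual graph. Hence $\theta(\partial X) \geq 2\pi$, and equality forces $X$ or
$V \backslash X$ to be a single vertex.

Let $X_1,\ldots,X_k$ be the components of $G-S$. Every edge in $\partial X_j$ ends in $S$, so
$$ 2\pi k \,\,\leq\,\, \theta(\partial X_1) + \cdots + \theta(\partial X_k) \,\,\leq\,\, 2 \pi |S|. $$
If $k = |S|$ then each $X_j$ is a single vertex and $S$ contains no edge.
This makes $G$ bipartite, and part 1 follows.

Now let $G$ be bipartite. Each color class has $\theta(E)/2\pi$ elements. Let $Y$ be a non-empty
set of white vertices that were not deleted, and let $N$ be its set of neighbors in $G$.
Both $Y \cup N$ and its complement have at least two elements. Therefore
$2\pi (|N|-|Y|) = \theta(\partial(Y \cup N)) > 2\pi$, so $|N| \geq |Y|+2$.
Hall's condition thus holds after the deletion.
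\end{proof}

A point $o \in \Sph$ is a {\em pole} for a face $f_0$ if $o$ lies strictly beyond the plane of
$f_0$ and strictly beneath the planes of all other faces. The poles for $f_0$ form an open set.

\begin{lemma} \label{lem:pole}
Some face $f_0$ with at most four vertices has a rational pole.
\end{lemma}

\begin{proof}
We first show that some face with at most four vertices contains a vertex of degree three.
Give each vertex $v$ the charge $\deg(v)-4$, and each face $f$ the charge $|f|-4$.
The total charge is $-8$, by Euler's formula. Suppose that the claim fails, and let each face send
$1/3$ to each of its vertices of degree three. Afterwards, all vertices, all quadrilaterals,
and all faces with $|f| \geq 6$ have non-negative charge. A triangle or pentagon has charge at
least $-1$. So the total charge is at least $-2$, a contradiction.

Let $v$ be a vertex on exactly three faces $f_0,f_1,f_2$, where $|f_0| \leq 4$. Their outer
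normals $\nu_0,\nu_1,\nu_2$ form a basis of $\R^3$. Since $v$ is the unique maximizer of
$\langle v, \cdot \rangle$ on $P$, we have $v = \sum_j \lambda_j \nu_j$ with all $\lambda_j > 0$.
Define $\xi \in \R^3$ by
$$ \langle \nu_1,\xi \rangle \,=\, \langle \nu_2,\xi \rangle \,=\, -1 \qquad {\rm and} \qquad
\langle \nu_0,\xi \rangle \,=\, (\lambda_1+\lambda_2)/\lambda_0 . $$
Then $\xi$ is tangent to $\Sph$ at $v$. Moving slightly from $v$ along the sphere in direction
$\xi$ gives a pole for $f_0$. Rational points are dense in $\Sph$, so there is a rational pole.
\end{proof}

Fix $f_0$ and a rational pole $o$. A projective transformation over $\QQ$ takes
$\Sph \backslash \{o\}$ to the paraboloid $\{(z,|z|^2) : z \in \CC\}$. Rational points correspond
to $z \in \QQ(i)$. The tangent plane at $o$ is disjoint from $P$, so the image of $P$ is a convex
polytope. It has no vertical faces, and its only upper face is $f_0$. Vertical projection gives a
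subdivision of the polygon $f_0$ into convex polygons, one for each of the other faces.
We call this the {\em diagram} of $P$, and we regard $f_0$ as the outer face of this drawing of $G$.

Let $z_v \in \CC$ be the position of the vertex $v$ in the diagram. The vertices of a face $f$
lie on a circle, with center $c_f$ and radius $r_f$. For an oriented edge $u \to v$, with the
face $f$ on its left and the face $g$ on its right, we have
\begin{equation} \label{eq:t}
c_f - c_g \,\,=\,\, i \, t_{uv} \,(z_v - z_u) \qquad \hbox{for some} \quad t_{uv} = t_{vu} \in \R.
\end{equation}

\begin{lemma} \label{lem:t}
If the edge $uv$ does not lie on $f_0$, then $t_{uv} > 0$.
\end{lemma}

\begin{proof}
For a lower face $f$, the function $\pi_f(z) = |z-c_f|^2 - r_f^2$ vanishes at the vertices of
$f$ and is positive at all other vertices. The affine function $\pi_g - \pi_f$ has gradient
$2(c_f-c_g)$. It vanishes at $z_u$ and $z_v$. It is positive at the remaining vertices of $f$,
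and these lie to the left of $u \to v$.
\end{proof}

\section{Balanced Pairs}
\label{sec3}

Our hypothesis on odd faces enters through a double cover. Let $\widetilde G$ be the bipartite
graph with two vertices $v^+,v^-$ for each $v \in V$, and two edges $u^+v^-$ and $v^+u^-$ for each
$uv \in E$. The boundary of an even face lifts to two cycles in $\widetilde G$. The boundary of an
odd face lifts to one cycle of twice the length. Attaching a disk to each of these cycles gives a
closed oriented surface $\Sigma$. This is a double cover of $\partial P$, branched at the odd faces.
We write $\sigma$ for the involution that swaps the two sheets. It preserves the orientation.

If $P$ has no odd faces then $\Sigma$ consists of two spheres. If $P$ has two odd faces then
$\Sigma$ is connected with Euler characteristic $4-2$, so it is a sphere. In both cases the
first cohomology of $\Sigma$ vanishes. Explicitly, consider an antisymmetric function on oriented
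edges of $\widetilde G$, with values in an abelian group. If it sums to zero around each face,
then it is the gradient of a function on vertices. If it sums to zero over the edges leaving each
vertex, then it is the jump, from right to left, of a function on faces.

\begin{lemma} \label{lem:phases}
There exist $a_v \in \CC^*$, for $v \in V$, such that
\begin{equation} \label{eq:rho}
z_v - z_u \,\,=\,\, \rho_{uv} \, a_u a_v \qquad \hbox{with} \quad \rho_{uv} = -\rho_{vu} \in \R^*
\qquad \hbox{for all} \,\,\, uv \in E.
\end{equation}
For any such choice, the product of the $\rho_{uv}$ around an even face is negative.
After changing the rational pole, we may assume that
\begin{equation} \label{eq:generic}
a_u / a_v \,\notin\, \R \qquad \hbox{for all distinct} \,\,\, u,v \in V.
\end{equation}
\end{lemma}

\begin{proof}
Consider an even face with vertices $z_j = c + r e^{i \phi_j}$, where
$\phi_1 < \cdots < \phi_{2k} < \phi_{2k+1} = \phi_1 + 2\pi$. We have
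$$ z_{j+1}-z_j \,\,=\,\, 2ir \, \sin\bigl((\phi_{j+1}-\phi_j)/2\bigr) \, e^{i(\phi_j+\phi_{j+1})/2}. $$
The sines are positive, and the alternating product of the exponentials is $-1$. Hence
\begin{equation} \label{eq:alternating}
\prod_{j=1}^k \frac{z_{2j}-z_{2j-1}}{z_{2j+1}-z_{2j}} \quad \hbox{is real and negative.}
\end{equation}

Assign to the oriented edge $u^+ \to v^-$ the class of $z_v-z_u$ in the group $\CC^*/\R^*$.
The product around the lift of an even face is trivial, by \eqref{eq:alternating}.
Around the lift of an odd face, each edge of that face appears once in the numerator and once in
the denominator. So there exist $a_v^+, a_v^- \in \CC^*$ with $z_v-z_u \in \R^* a_u^+ a_v^-$ for all
ordered pairs of adjacent vertices. Using both orders, we see that $a_v^+/a_v^-$ is constant
modulo $\R^*$. Write this constant as $\mu^2$. Then $a_v = \mu \,a_v^-$ satisfies \eqref{eq:rho}.
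The $a_v$ cancel in \eqref{eq:alternating}, and this gives the second assertion.

Finally, replace $z$ by $1/(z-\zeta)$, where $\zeta \in \QQ(i)$ has large absolute value.
This is the diagram for a nearby rational pole. It satisfies \eqref{eq:rho} with
$a_v/(z_v-\zeta)$ in place of $a_v$. For each pair $u \neq v$, the condition \eqref{eq:generic}
fails only when $\zeta$ lies on a certain circle or line. We choose $\zeta$ off these curves.
\end{proof}

A {\em balanced pair} $(K,a)$ consists of a real skew-symmetric $n \times n$ matrix $K = [K_{uv}]$,
with $K_{uv} = 0$ unless $uv \in E$, and a vector $a \in (\CC^*)^V$ such that $Ka = 0$.
Since $K$ is real, we also have $K \bar a = 0$. {\em Potentials} for $(K,a)$ are complex-valued
functions $c$ on the faces of $P$ and $d$ on the faces of $\Sigma$ that satisfy
\begin{equation} \label{eq:potentials}
c_f - c_g \,=\, i K_{uv} \,a_u a_v, \qquad
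d_{\tilde f} - d_{\tilde g} \,=\, i K_{uv} \,\bar a_u a_v, \qquad
d_{\sigma \tilde f} \,=\, - \overline{d_{\tilde f}}.
\end{equation}
Here $f,g$ are the faces to the left and right of $u \to v$, and $\tilde f,\tilde g$ are the faces
to the left and right of $u^+ \to v^-$.

For bipartite graphs, $a$ is a Coulomb gauge in the sense of \cite{KLRR}, and $d$ is, up to
normalization, the origami map of Chelkak, Laslier and Russkikh \cite{CLR}. The jumps of $(c,d)$
are null vectors for the form $|c|^2-|d|^2$, and they sum to zero at each vertex. Galashin
\cite{Galashin} interprets them as massless momenta. The next two propositions adapt these
constructions to the surface $\Sigma$.

\begin{proposition} \label{prop:forward}
Every balanced pair has potentials. For any potentials $c,d$, the point
\begin{equation} \label{eq:z}
z_v \,\,=\,\, c_f \,-\, \frac{a_v}{\bar a_v} \, d_{\tilde f}
\end{equation}
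is the same for all faces $\tilde f$ of $\,\Sigma$ that contain $v^+$, where $f$ denotes the image
of $\tilde f$ in $P$. The points $z_v$ with $v \in f$ all have the same distance from $c_f$.
\end{proposition}

\begin{proof}
The prescribed jumps of $c$ at the vertex $u$ sum to $i a_u (Ka)_u = 0$. The prescribed jumps of
$d$ sum to $i \bar a_u (Ka)_u = 0$ at $u^+$, and to $\pm i a_v (K \bar a)_v = 0$ at $v^-$.
So the first two equations in \eqref{eq:potentials} have solutions $c$ and $d^\circ$. Their values
can be prescribed freely at one face in each connected component.

The involution $\sigma$ takes $u^+ \to v^-$ to $u^- \to v^+$. The jump of $d^\circ$ across the
latter edge is $-iK_{vu} \bar a_v a_u = i K_{uv} \bar a_v a_u$. Its negated conjugate is
$i K_{uv} \bar a_u a_v$. Therefore
\begin{equation} \label{eq:symmetrize}
d_{\tilde f} \,\,=\,\, \frac{1}{2} \Bigl( d^\circ_{\tilde f} \,-\, \overline{d^\circ_{\sigma \tilde f}} \Bigr)
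\end{equation}
satisfies the last two equations in \eqref{eq:potentials}.

Across an edge $v^+ \to u^-$, the right hand side of \eqref{eq:z} changes by
$$ i K_{vu} \,a_v a_u \,-\, \frac{a_v}{\bar a_v} \, i K_{vu} \,\bar a_v a_u \,\,=\,\, 0. $$
So $z_v$ is well defined. We have $|z_v - c_f| = |d_{\tilde f}|$, and this number is the same for all
lifts $\tilde f$ of $f$.
\end{proof}

\begin{proposition} \label{prop:backward}
For the diagram of $P$, choose $a$ as in Lemma \ref{lem:phases}, and set
$K_{uv} = t_{uv} \,\rho_{uv}$ for $uv \in E$. Then $(K,a)$ is a balanced pair. It has potentials for
which \eqref{eq:z} returns the diagram.
\end{proposition}

\begin{proof}
By \eqref{eq:t} and \eqref{eq:rho}, the centers $c_f$ satisfy the first equation in
\eqref{eq:potentials}. Summing around a vertex gives $Ka = 0$.
For $v \in f$, we put $\delta(v,f) = (\bar a_v/a_v)(c_f-z_v)$.

Let $uv$ be an edge of $f$, and write $p = c_f - z_u$ and $q = c_f - z_v$. Since $|p| = |q|$, we
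have $\bar q\,(p-q) = -p\,(\bar p - \bar q)$. Substituting $p-q = \rho_{uv} a_u a_v$, we find
$$ \delta(u,f) \,\,=\,\, -\overline{\delta(v,f)}. $$
The signs $+$ and $-$ alternate along each face $\tilde f$ of $\Sigma$. Hence
$d_{\tilde f} = \delta(v,f)$ does not depend on the choice of $v^+ \in \tilde f$, and it satisfies
the third equation in \eqref{eq:potentials}. The second equation is the first one multiplied by
$\bar a_u/a_u$. Formula \eqref{eq:z} holds by construction.
\end{proof}

\begin{example}[Cube] \label{ex:cube}
Consider the diagram with white vertices $1,-1,2i,-2i$ and black vertices $i,-i,2,-2$.
The two squares have center $0$, and the four trapezoids have centers $\frac{3}{2}(\pm 1 \pm i)$.
We can take $a = (1,\,i,\,1-i,\,1+i)$ on the white vertices and $a = (1-i,\,1+i,\,1,\,i)$ on the
black vertices. This symmetric example does not satisfy \eqref{eq:generic}. We find
$$ K \,=\, \begin{bmatrix} 0 & M \\ -M^T & 0 \end{bmatrix}, \qquad {\rm where} \quad
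M \,=\, \frac{3}{2} \begin{small} \begin{bmatrix}
-1 & -1 & 2 & 0 \\ 1 & -1 & 0 & 2 \\ 1 & 0 & -1 & 1 \\ 0 & 1 & -1 & -1
\end{bmatrix}. \end{small} $$
The matrix $M$ has rank two. Its upper left $2 \times 2$ minor belongs to the inner square.
The two terms of that minor have the same sign, so they cannot cancel.
\end{example}

\section{Signs and Ranks}
\label{sec4}

We wish to approximate the pair $(K,a)$ in Proposition \ref{prop:backward} by rational balanced
pairs. For this we must know the exact rank of $K$. We begin with the signs.

The {\em sign} of an oriented cycle in $G$ is the sign of the product of the $\rho_{uv}$ along
that cycle. The sign of a face is the sign of its boundary, oriented with the face on the left.
The product of the signs of all faces is $(-1)^{|E|}$. By Euler's formula, the number of positive
faces is congruent to $n$ modulo $2$. Even faces are negative, by Lemma \ref{lem:phases}.
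Replacing $a$ by $ia$ negates all $\rho_{uv}$, and this reverses the signs of the odd faces.
We may therefore assume the following.
\begin{equation} \label{eq:signs}
\hbox{For even $n$, all faces are negative. For odd $n$, exactly one face $f_*$ is positive.}
\end{equation}

For $I \subset V$, let $K^I$ be the matrix obtained from $K$ by deleting the rows and columns in $I$.
The next lemma is a form of Kasteleyn's argument \cite{Kasteleyn}. An {\em alternating cycle} of a
graph is a cycle in the symmetric difference of two perfect matchings.

\begin{lemma} \label{lem:kasteleyn}
Let $U$ be a set of vertices of $f_0$ that meets every edge of $f_0$. For even $n$, set $I = U$.
For odd $n$, set $I = U \cup \{x\}$, where $x \notin U$ is a vertex such that no alternating cycle
of $G-I$ separates $x$ from $f_*$. If $\,G-I$ has a perfect matching, then $K^I$ is invertible.
\end{lemma}

\begin{proof}
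The graph $G-I$ contains no edge of $f_0$. By Lemma \ref{lem:t}, the numbers $K_{uv}$ and
$\rho_{uv}$ have the same sign on its edges. So the non-zero terms of the Pfaffian $\Pf(K^I)$ are
indexed by the perfect matchings of $G-I$. Consider two perfect matchings that differ along one
cycle $C = (v_1,\ldots,v_{2l})$. The ratio of their terms is
$$ - \, \frac{K_{v_1v_2} K_{v_3v_4} \cdots K_{v_{2l-1}v_{2l}}}{K_{v_2v_3} K_{v_4v_5} \cdots K_{v_{2l}v_1}}. $$
Any two perfect matchings are connected by such moves. Hence it suffices to show that every
alternating cycle $C$ is negative.

Suppose that $m$ vertices, $e$ edges and $k$ faces of the diagram lie strictly inside $C$.
Then $m-e+k = 1$. Set $\varepsilon = 1$ if $n$ is odd and $f_*$ lies inside $C$, and
$\varepsilon = 0$ otherwise. We multiply the signs of the $k$ faces. Each inner edge is traversed
in both directions, and so it contributes $-1$. By \eqref{eq:signs}, the sign of $C$ is
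$(-1)^{k+\varepsilon+e} = (-1)^{m+\varepsilon+1}$.

The vertices in $U$ lie outside $C$, since they are on the outer face. The vertices of $G-I$ inside
$C$ are matched among themselves. For odd $n$, the vertex $x$ lies inside $C$ if and only if $f_*$
does. We conclude that $m \equiv \varepsilon$ modulo $2$, so $C$ is negative.
\end{proof}

We now recall the Gallai--Edmonds Theorem \cite[Theorem 3.2.1]{LP}. Let $H$ be a graph whose
maximum matchings miss exactly $h$ vertices. Let $D$ be the set of vertices that are missed by some
maximum matching, and let $A$ be the set of vertices outside $D$ with a neighbor in $D$. Then the
subgraph induced on $D$ has $|A|+h$ components, and every maximum matching matches each vertex of
$A$ to a vertex of $D$.

\begin{theorem} \label{thm:rank}
The kernel of the matrix $K$ in Proposition \ref{prop:backward} has dimension
$$ \dim \ker(K) \,\,=\,\, \begin{cases}
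\,4 & \hbox{if $G$ is bipartite,} \\
\,2 & \hbox{if $P$ has two odd faces and $n$ is even,} \\
\,3 & \hbox{if $P$ has two odd faces and $n$ is odd.} \end{cases} $$
In the bipartite case, $K^I$ is invertible for the vertex set $I$ of $f_0$.
\end{theorem}

\begin{proof}
The real and imaginary parts of $a$ lie in the kernel. They are linearly independent, by
\eqref{eq:generic}. If $G$ is bipartite then their restrictions to the two color classes give four
independent vectors in the kernel. If $n$ is odd then the kernel has odd dimension. This proves
the lower bounds. For the upper bounds we apply Lemma \ref{lem:kasteleyn}.

Suppose that $G$ is bipartite. Then $f_0$ is a quadrilateral, and we let $U$ be its vertex set.
The graph $G-U$ has a perfect matching, by Lemma \ref{lem:tough}. So $K^U$ is invertible.

Now suppose that $P$ has two odd faces. Since $|f_0| \leq 4$, there is a set $U$ of two vertices of
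$f_0$ that meets all edges of $f_0$. Apply the Gallai--Edmonds Theorem to $H = G-U$.
The $|A|+h$ components of $D$ are among the components of $G - (A \cup U)$.
By Lemma \ref{lem:tough}, the latter graph has at most $|A|+1$ components. Hence $h \leq 1$.
If $n$ is even then $h=0$, and $K^U$ is invertible.

If $n$ is odd then $h=1$, and $G - (A \cup U)$ has no further components. Thus $V = U \cup A \cup D$,
and every edge in a maximum matching of $H$ has an endpoint in $D$. Take a shortest path in the
dual graph of $G$ from $f_*$ to a face that meets $D$. Let $x \in D$ be a vertex of that last face.
No edge crossed by the path has an endpoint in $D$. The graph $H-x$ has a perfect matching, and all
its perfect matchings are maximum matchings of $H$. So its alternating cycles avoid both $x$ and the
path. They do not separate $x$ from $f_*$. Therefore $K^{U \cup \{x\}}$ is invertible.
\end{proof}

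\section{Rational Points}
\label{sec5}

We now solve the equation $Ka = 0$. A complex parameter counts as two real parameters, so complex
conjugation is a polynomial map over $\QQ$.

We use two facts about a skew-symmetric matrix $K$ and a set $I$ of indices. First, suppose that
$\dim \ker(K) = |I|$ and no non-zero vector in the kernel vanishes on $I$. Then the columns outside
$I$ are a basis of the column space, and likewise for the rows, so $K^I$ is invertible. Second,
suppose that $K^I$ is invertible and $\dim \ker(K) \geq |I|$. Then the kernel projects
isomorphically onto the coordinates in $I$. The other coordinates are given by Cramer's rule.

\begin{proposition} \label{prop:param}
Let $(K,a)$ be the balanced pair of $P$, where $a$ satisfies \eqref{eq:generic}. There is a rational
map $\Psi$ on some $\R^N$, defined over $\QQ$ and regular at a point $\tau_0$, such that
$\Psi(\tau_0) = (K,a)$, and $\Psi(\tau)$ is a balanced pair for all $\tau$ near $\tau_0$.
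\end{proposition}

\begin{proof}
In each case we take some entries of the pair as parameters, and we solve for the others.
All denominators will be non-zero at the given pair. The invertibility of the submatrices below,
and the conditions $a_v \neq 0$, persist nearby.

\smallskip

{\em The bipartite case.} Write $K$ in block form as in Example \ref{ex:cube}, with the rows of the
square matrix $M$ indexed by white vertices. The $a_w$ for white $w$ are parameters. For each black
vertex $b$, select two neighbors $w',w''$. The other entries $K_{wb}$ on edges at $b$ are parameters.
By \eqref{eq:generic}, the complex equation $\sum_w K_{wb} \,a_w = 0$ determines the two real
numbers $K_{w'b}$ and $K_{w''b}$. The resulting matrix $M$ has corank at least two, so $K$ has corank
at least four. Let $I$ be the vertex set of $f_0$. Since $K^I$ is invertible, a vector in $\ker(M)$
is specified freely by its values at the two black vertices of $f_0$. We take these two values of
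$a$ as the last parameters.

\smallskip

{\em Two odd faces and $n$ even.} Fix an edge $uv$. The kernel of the given matrix $K$ is spanned by
the real and imaginary parts of $a$. So $K^{\{u,v\}}$ is invertible, by \eqref{eq:generic}.
The Pfaffian $\Pf(K)$ is an affine function of $K_{uv}$, with slope $\pm \Pf(K^{\{u,v\}})$.
We take the entries on all other edges as parameters, and we solve $\Pf(K) = 0$ for $K_{uv}$.
The resulting matrix has corank at least two. The parameters $a_u$ and $a_v$ now determine a vector
$a$ in its kernel.

\smallskip

{\em Two odd faces and $n$ odd.} Let $y_v$ be the linear form on $\ker(K) \simeq \R^3$ given by the
coordinate $v$. These forms span the dual space. Any two of them are linearly independent, by
\eqref{eq:generic}. We claim that some vertex $v$ has neighbors $u,u'$ such that $y_v,y_u,y_{u'}$ are
independent. Otherwise, adjacent edges of $G$ would span the same plane, and all the forms would lie
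in that plane. Similarly, there is an edge $st$ of $G-v$ such that $y_v,y_s,y_t$ are independent.
Otherwise, since $G-v$ is connected, the plane spanned by $y_v$ and $y_s$ would be the same for all
$s \neq v$. Thus $K^{\{v,u,u'\}}$ and $K^{\{v,s,t\}}$ are invertible.

We take as parameters the entries of $K$ on all edges other than $st, vu, vu'$. The given matrix has
rank $n-3$, so it satisfies $\Pf(K^{\{v\}}) = 0$. We solve this equation for $K_{st}$. The kernel of
the resulting matrix $K^{\{v\}}$ has a unique basis $\xi,\xi'$ whose coordinates at $(u,u')$ are
$(1,0)$ and $(0,1)$. We next solve
\begin{equation} \label{eq:row}
\sum_{w \neq v} K_{vw} \,\xi_w \,\,=\,\, \sum_{w \neq v} K_{vw} \,\xi'_w \,\,=\,\, 0
\end{equation}
for $K_{vu}$ and $K_{vu'}$. The given matrix satisfies \eqref{eq:row}, because for that matrix
$\ker(K^{\{v\}})$ consists of the vectors in $\ker(K)$ that vanish at $v$. By \eqref{eq:row}, the
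vectors $\xi$ and $\xi'$, extended by zero, lie in the kernel of the resulting matrix $K$. That kernel
has odd dimension, so its dimension is at least three. The parameters $a_v,a_u,a_{u'}$ now
determine $a$.
\end{proof}

\begin{example}[Triangular prism]
Label the triangles $123$ and $456$, with connecting edges $14,25,36$. We are in the second case.
The only constraint on the matrix $K$ is
$$ \Pf(K) \,\,=\,\, K_{12}K_{36}K_{45} + K_{14}K_{23}K_{56} + K_{13}K_{25}K_{46} - K_{14}K_{25}K_{36} \,\,=\,\, 0. $$
This cubic has degree one in each of its nine unknowns.
\end{example}

The following theorem is the main result of this article.

\begin{theorem} \label{thm:main}
Let $P$ be a $3$-polytope with at most two odd faces. Then the rational points are dense in
$\mathcal{I}(P)$. In particular, if $P$ is inscribable, then it has a realization whose vertices are
rational points on the unit sphere.
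\end{theorem}

\begin{proof}
Fix any inscribed realization, again denoted by $P$. Choose a rational pole and a balanced pair as in
Lemma \ref{lem:phases} and Proposition \ref{prop:backward}. To the parameters in Proposition
\ref{prop:param} we adjoin the freely prescribed values of $c$ and $d^\circ$ from the proof of
Proposition \ref{prop:forward}. Formulas \eqref{eq:potentials}, \eqref{eq:symmetrize} and
\eqref{eq:z} express the points $z_v$ as rational functions in these parameters. We map the $z_v$ back
to the sphere. Since the pole is rational, the result is a rational map $\Phi$ to $(\Sph)^V$ that is
defined over $\QQ$. By Proposition \ref{prop:backward}, there is a real parameter vector at which
$\Phi$ is regular and returns the vertices of $P$.

Consider the value of $\Phi$ at a nearby parameter vector, and let $P'$ be the convex hull of these $n$
points. By Proposition \ref{prop:forward}, the points indexed by any face $f$ of $P$ lie on a circle.
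They are thus coplanar. By continuity, they keep their cyclic order, and all other points remain
strictly on one side of their plane. So they form a face of $P'$ with the same edges as $f$.
Each of these edges lies on two of the faces just found. Since the dual graph of $P'$ is connected,
$P'$ has no other faces. Hence $P' \in \mathcal{I}(P)$.

Rational parameter vectors give rational vertices. By approximating the real parameter vector of $P$,
we obtain rational points of $\mathcal{I}(P)$ that converge to $P$.
\end{proof}

A polytope is {\em circumscribed} if it contains $\Sph$ and all its faces are tangent to $\Sph$.

\begin{corollary} \label{cor:polar}
Every circumscribed $3$-polytope with at most two vertices of odd degree is a limit of circumscribed
polytopes of the same combinatorial type whose vertices and points of tangency are rational.
\end{corollary}

\begin{proof}
The polar polytope is inscribed, it has the origin in its interior, and it has at most two odd faces.
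We apply Theorem \ref{thm:main} and take polars again.
\end{proof}

\begin{example}[Omnitruncations] \label{ex:omni}
Let $R$ be any $3$-polytope. Its {\em omnitruncation} $P$ is the simple polytope dual to the
barycentric subdivision of $\partial R$. All faces of $P$ are even. Every $3$-cycle in a barycentric
subdivision bounds a triangle, so the weights $\theta_e = 2\pi/3$ satisfy Theorem \ref{thm:rivin}.
We conclude that every omnitruncation has a rational inscription. If $R$ is the dodecahedron, then $P$
has $120$ vertices, and its faces are $30$ quadrilaterals, $20$ hexagons and $12$ decagons.
These impose $174$ equations on the $240$-dimensional variety $(\Sph)^{120}$.
\end{example}

\section{Many Odd Faces}
\label{sec6}

Theorem \ref{thm:main} also has consequences for polytopes outside its hypothesis.

\begin{corollary} \label{cor:delete}
Let $P$ be an inscribed polytope with at most two odd faces, and let $U$ be a set of pairwise
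non-adjacent vertices of degree three. If the convex hull of $\,V \backslash U$ has dimension three,
then it is a limit of rational inscribed polytopes of the same combinatorial type.
\end{corollary}

\begin{proof}
The plane through the three neighbors of $u \in U$ strictly separates $u$ from all other vertices
of $P$. Indeed, the part of $P$ on the side of $u$ is the tetrahedron spanned by $u$ and its neighbors.
So, deleting $u$ cuts off that tetrahedron. The other vertices in $U$ keep their three neighbors, and
we can repeat this step. The faces of the final polytope are the $|U|$ new triangles, and the
sets $f \backslash U$ with at least three elements, for $f \in F$. This list depends only on
the combinatorial type of $P$ and on $U$. We now apply Theorem \ref{thm:main}.
\end{proof}

For instance, take $P$ as in Example \ref{ex:omni}, and let $U$ be one color class. The result is the
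{\em snub} of $R$. Thus, the snub of every $3$-polytope has a rational inscription. These polytopes
can have arbitrarily many odd faces, and those faces need not be triangles.

We close by indicating where our argument stops. If $P$ has $2g+2$ odd faces, then the surface $\Sigma$
has genus $g$. For $g \geq 1$, the numbers $a_v$ in Lemma \ref{lem:phases} can have monodromy, and the
potential $d$ can have periods. Requiring these periods to vanish gives further equations on $K$.
We do not know whether they always have rational solutions. Question \eqref{eq:question} therefore
remains open for general polytopes with four or more odd faces. The case of exactly four, where
$\Sigma$ is a torus, is the natural next step.

\end{document}
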